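\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\divrg}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\title{Global uniqueness and detection of anisotropic defects for the Reissner-Mindlin plate system}
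\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global uniqueness in the Calder\'on problem for smooth isotropic Reissner-Mindlin plates: static boundary measurements determine both Lam\'e moduli and the thickness. Moreover, a homogeneous or generic isotropic plate is determined among all smooth anisotropic plates which agree with it to infinite order at the boundary. No smallness or sign condition is placed on the nine coefficients of the perturbation, and there is no invariance under changes of variables.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is concerned with the identification of a moderately thick elastic plate from static tests performed at its edge. Let $\Omega\subset\R^2$ be the middle surface. In the theory of Reissner \cite{Rei45} and Mindlin \cite{Min51}, the rotation $\varphi$ of the transversal fibers and the deflection $w$ satisfy
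\begin{equation}\label{eq:RM}
\left\{\begin{array}{ll}
\divrg(S(\varphi+\nabla w))=0, &\hbox{in }\Omega,\\[1mm]
\divrg(\PP\nabla\varphi)-S(\varphi+\nabla w)=0, &\hbox{in }\Omega.
\end{array}\right.
\end{equation}
The bending tensor $\PP$ has six independent components and the shearing matrix $S$ has three. We ask whether they are determined by the relation between displacements and loads on $\p\Omega$.

Morassi, Rosset and Vessella \cite{MRV17} proved well-posedness of the Neumann problem for \eqref{eq:RM} and, for isotropic material, strong unique continuation. Their motivation was the determination of defects in isotropic plates. In \cite{MRV18} they estimated the area of a possibly anisotropic inclusion, assuming that it is either stiffer or softer than the background. To our knowledge, no global uniqueness theorem for the coefficients of \eqref{eq:RM} is available, even in the isotropic case.

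The principal part of \eqref{eq:RM} consists of a conductivity equation and of the system of plane elasticity. For isotropic plane elasticity global uniqueness is due to Imanuvilov and Yamamoto \cite{IY15}. Kirchhoff-Love plates lead to an equivalent problem \cite{KMW12}, and first order systems with a fixed principal part of Cauchy-Riemann type are determined up to a gauge \cite{AGTU13}. For recent progress in three-dimensional isotropic elasticity see \cite{OA26b}. With respect to anisotropic perturbations, however, both parts of the system are degenerate. An anisotropic conductivity is determined only up to a change of variables \cite{ALP05}, and the linearized problem at a homogeneous isotropic Kirchhoff-Love plate has an infinite dimensional kernel (see \cite{Ik95} and Remark \ref{rem:KL}).

We show that the lower order coupling in \eqref{eq:RM} removes both degeneracies. Theorem \ref{theo:main} states that a homogeneous or generic isotropic plate cannot contain an invisible smooth defect, whatever the size and the anisotropy of the defect. It also covers every isotropic plate when the competitor is isotropic in bending and arbitrary in shear. Global uniqueness in the isotropic class follows (Corollary \ref{cor:iso}).

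The proof does not use complex geometrical optics solutions, nor unique continuation for the anisotropic plate. If the measurements agree, each solution for the isotropic plate becomes a solution for the other plate after adding a compactly supported corrector. We work near an exposed point of the defect, where the difference of the coefficients is flat. There we prove, by a $\db$-estimate in two complex variables, that the corrector is a differential expression in the solution, up to an error which decays faster than that difference. This gives an approximate quadratic conservation law. Its coefficients satisfy a closed system of Cauchy-Riemann type, and a Carleman estimate leads to a contradiction.

Two ideas come from recent work on the scalar anisotropic problem in dimension at least three. Lin \cite{Li26} estimates compactly supported correctors on a range of frequencies limited by the size of a small perturbation; see also \cite{MS26}. In \cite{OA26a}, a transfer operator between solutions is localized by means of a system in two sets of variables, and smoothness is then used to improve a bound on the coefficients. Here the admissible frequency is the modulus of a holomorphic function. It is large only where the perturbation is small, and for this reason no global smallness is needed.

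The plan is the following. Section \ref{sec:notation} fixes the notation and Section \ref{sec:results} states the results. In Section \ref{sec:complex} the isotropic system is written in complex form, and Section \ref{sec:carleman} contains the Carleman estimates. The correctors are studied in Section \ref{sec:corr}, and the main theorem is proved in Section \ref{sec:proof}. An algebraic lemma and the proofs of the corollaries are given in the Appendix.

\section{Notation}\label{sec:notation}

We identify $\R^2$ with $\C$, for points as well as for vectors, and set $\p=\frac12(\p_1-i\p_2)$, $\db=\frac12(\p_1+i\p_2)$. The disk with center $y$ and radius $\rho$ is $B_\rho(y)$, and $\widehat A$ is the symmetric part of a matrix $A$. Smooth means $C^\infty$. The symbol $O(F_1,\dots,F_l)$ stands for a real-linear expression in $F_1,\dots,F_l$ with smooth coefficients. An operator on $\C^l$-valued functions is \textit{of Dirac type} if it has the form
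\[
\D F=\db F+A_1F+A_2\bar F
\]
with smooth matrices $A_1$, $A_2$.

Throughout, $\Omega$ is a bounded domain with smooth boundary. A \textit{plate} is a pair $\K=(\PP,S)$, smooth in $\overline\Omega$, where $\PP$ has the minor and major symmetries and is positive definite on symmetric matrices, and $S$ is symmetric and positive definite. For $U=(\varphi,w)$ we write
\[
\E U=(\widehat\nabla\varphi,\varphi+\nabla w),\qquad \E^*(M,Q)=(Q-\divrg M,-\divrg Q).
\]
The moments and shear forces are $(M,Q)=\K\E U$, and \eqref{eq:RM} reads $LU=0$ with $L=\E^*\K\E$. The \textit{rigid displacements} $(-a,a\cdot x+a_0)$ satisfy $\E U=0$.

\section{The inverse problem}\label{sec:results}

The Dirichlet-to-Neumann map $\Lambda$ of a plate sends the trace of a solution $U$ to the loads $(M\mathbf n,Q\cdot\mathbf n)$, where $\mathbf n$ is the outer unit normal. By \cite[Proposition 5.2]{MRV17}, it is equivalent to prescribe equilibrated loads and to measure the trace modulo rigid displacements. Objects related to a second plate $\K'$ carry a prime.

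The plate is \textit{isotropic} if
\begin{equation}\label{eq:iso}
\PP A=k(\tr A)I_2+2b\big(\widehat A-\tfrac12(\tr A)I_2\big),\qquad S=sI_2,
\end{equation}
with positive functions $k,b,s$. Its Poisson ratio is $\nu=(k-b)/(k+b)$. For a material with Lam\'e moduli $\lambda,\mu$ and for thickness $h$, one has
\begin{equation}\label{eq:lame}
b=\frac{h^3\mu}{12},\qquad s=h\mu,\qquad \nu=\frac{\lambda}{2(\lambda+\mu)}.
\end{equation}

\begin{theo}\label{theo:main}
Let $\K$ be an isotropic plate, and let $\K'=(\PP',S')$ be any plate such that $\K'-\K$ vanishes to infinite order on $\p\Omega$. Assume that one of the following conditions holds:
\begin{enumerate}[i)]
\item $\PP'$ is isotropic;
\item $b$ and $s$ are constant;
\item the set $Z=\{x\in\overline\Omega\ |\ \nabla\log s=(1+\nu)\nabla\log b\}$ is totally disconnected (for instance, finite or empty).
\end{enumerate}
If $\Lambda'=\Lambda$, then $\K'=\K$.
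\end{theo}

\begin{cor}[Isotropic plates]\label{cor:iso}
Two isotropic plates with the same Dirichlet-to-Neumann map coincide. In particular, under \eqref{eq:lame}, $\Lambda$ determines the three functions $\lambda$, $\mu$ and $h$.
\end{cor}

\begin{cor}[Measurements on an arc]\label{cor:arc}
Let $\K$, $\K'$ satisfy the assumptions of Theorem \ref{theo:main}, with $\p\Omega$ connected and $\K'=\K$ near $\p\Omega$. Let $\Gamma\subset\p\Omega$ be a nonempty open arc. If $\Lambda'F=\Lambda F$ on $\Gamma$ for every smooth $F$ supported in $\Gamma$, then $\K'=\K$.
\end{cor}

\begin{rem}
Conditions ii) and iii) involve only $\K$. Condition iii) holds for an open and dense set of triples $(k,b,s)$. Indeed, replacing $s$ by $se^{a\cdot x}$ adds $a$ to the field $\nabla\log s-(1+\nu)\nabla\log b$. By Sard's theorem, for almost every $a$ its zeros are then nondegenerate and interior, and this property is open. Under \eqref{eq:lame} with constant $h$, condition ii) says that $\mu$ is constant, and $Z=\{\lambda\nabla\mu=0\}$. We do not know whether the theorem holds when i), ii) and iii) all fail, and we do not treat pairs of anisotropic plates.
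\end{rem}

\begin{rem}\label{rem:KL}
If $w_1,w_2$ are biharmonic, then $\db^3(\p^2w_1\,\p^2w_2)=0$. Hence, for a homogeneous isotropic Kirchhoff-Love plate and any $Y\in C_0^\infty(\Omega)$, the perturbation $\re(\db^3Y(\p^2w)^2)$ of the energy density is invisible to first order. So case ii) depends on the shear deformation.
\end{rem}

\section{The isotropic system in complex form}\label{sec:complex}

Let $\K$ be isotropic and defined in $\R^2$. For a displacement $U$ we define $D$ and the real functions $d=\divrg\varphi$, $r=\operatorname{curl}\varphi$ by
\[
D=2\p\bar\varphi,\qquad d+ir=2\p\varphi .
\]
The \textit{components} of a pair $(M,Q)$, with $M$ symmetric, are
\[
m=\tfrac12\tr M,\qquad T=\tfrac12(M_{11}-M_{22})-iM_{12},\qquad q=\tfrac12\bar Q .
\]
The equilibrium equations $\E^*(M,Q)=0$ become
\begin{equation}\label{eq:equil}
\p m+\db T=q,\qquad \re\db q=0 .
\end{equation}
The relation $(M,Q)=\K\E U$ reads $m=kd$, $T=bD$, $2\bar q=s(\varphi+2\db w)$, and
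\begin{equation}\label{eq:compat}
\db D=\p(d-ir),\qquad 4\im\db(q/s)=-r .
\end{equation}
Set
\[
u=1/k,\qquad v=1/b,\qquad p=u+v,\qquad \theta=\db\log s,\qquad g=\p m .
\]
By \eqref{eq:equil} and \eqref{eq:compat}, every solution of $LU=0$ satisfies
\begin{equation}\label{eq:table}
\begin{aligned}
\db m&=\bar g,\qquad\qquad \db T=q-g,\\
\db r&=i\big(p\bar g-v\bar q-\bar T\p v+m\db u\big),\\
\db q&=-\tfrac{is}{4}\,r+\tfrac12(\theta q-\bar\theta\bar q),\\
p\,\db g&=\re\big(-2g\db p+2q\db v+T\db^2v\big)-m\,\p\db u .
\end{aligned}
\end{equation}
Here the equation for $r$ is the conjugate of $i\p r=\p(um)-\db(vT)$. The last equation follows from $\re\db(i\p r)=0$, since $\db g$ is real.

\begin{lem}\label{lem:dirac}
Let $f=m+2\p(b\varphi)$ and $E=(\bar\varphi,f,q)$. There is an operator $\D_1$ of Dirac type such that $LU=0$ implies $\D_1E=0$. In a simply connected domain, every solution of $\D_1E=0$ arises from a solution $U$, unique up to a constant in $w$.
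\end{lem}

\begin{proof}
We have $(k+b)d+ibr=f-2\varphi\p b$, so that $d,r=O(E)$. The system $\D_1E=0$ consists of $2\db\bar\varphi=d-ir$, of
\[
\db f=\bar q+2\p(\varphi\db b)=\bar q+(d+ir)\db b+2\varphi\,\p\db b,
\]
and of the equation for $q$ in \eqref{eq:table}. The second equation is equivalent to $\divrg M=Q$. The third is equivalent to $\divrg Q=0$ and $\operatorname{curl}(Q/s-\varphi)=0$, which allows us to recover $w$.
\end{proof}

Let $e_0=(T,g,q)$ and $e_j=\p^je_0$. We call \textit{variables} the functions $m,r$, to which we assign order $-1$, and the entries of $e_j,\bar e_j$, to which we assign order $j$. By \eqref{eq:table}, the derivative of a variable of order $j$ is a linear combination of variables of order at most $j+1$. More precisely, for a smooth matrix $A$,
\begin{equation}\label{eq:struct}
\begin{gathered}
\p m,\ \p r\ \hbox{are complex-linear in }(e_0,m),\\
\db e_0=Ae_0+O(\bar e_0,m,r),\qquad \db e_j=Ae_j+(\hbox{order}\le j-1)\quad(j\ge1),
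\end{gathered}
\end{equation}
where the term $O(\bar e_0,m,r)$ is complex-linear in its arguments. We write $J_jU=(m,r,e_0,\dots,e_j)$.

Let $\OO$ be a bounded simply connected domain. We denote by $\HH$ the real Hilbert space of solutions $U$ in $\OO$, modulo constants in $w$, such that $E\in L^2(\OO)$.

\begin{lem}\label{lem:jets}
For every $x_0\in\OO$ and $j\ge0$, the map $U\mapsto J_jU(x_0)$ from $\HH$ to $\R^2\times\C^{3j+3}$ is onto.
\end{lem}

\begin{proof}
Up to $\varphi$ and to variables of order less than $l$, we have $\p^{l+1}\bar\varphi=\p^lT/(2b)$ and $\p^{l+1}f=2(1+b/k)\p^lg+O(\p^lT,\p^lq)$. It is therefore enough to find solutions with prescribed $\p^lE(x_0)$, $l<N$, for any $N$. Solving recursively for the other Taylor coefficients, we obtain a polynomial $E_0$ with these derivatives and with $|\D_1E_0|\le C|x-x_0|^N$. For $E=E_0-(x-x_0)^NE_1$, the equation $\D_1E=0$ becomes $\db E_1+A_1E_1+A_3\bar E_1=F$, with $A_3$ and $F$ bounded. This is solvable in $L^2(\OO)$, by duality from \eqref{eq:carl} below with $\phi=\tau|x|^2$ and $\tau$ large. By elliptic regularity, $E_1$ is locally bounded and $E$ is smooth.
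\end{proof}

\section{Carleman estimates}\label{sec:carleman}

For $F\in C_0^\infty$ and real $\phi$, integration by parts gives the classical inequalities
\begin{equation}\label{eq:carl}
\begin{gathered}
\tfrac12\int\Delta\phi\,|F|^2e^{2\phi}\le\int|\db F|^2e^{2\phi},\\
\|e^\phi\p F\|_{L^2}\le\|e^\phi\db F\|_{L^2}+\|e^\phi|\nabla\phi|F\|_{L^2}.
\end{gathered}
\end{equation}
As is well known, the first one implies unique continuation from open sets for operators of Dirac type. Hence the same property holds for the isotropic operator $L$; see also \cite[Section 7]{MRV17}.

We need a version of \eqref{eq:carl} for functions whose values are functionals on $\HH$. Let $W$, with values in $\C^2$, and $\xi\ne0$ be holomorphic near $\overline\OO$. For $x,y\in\OO$ and $U\in\HH$ set
\begin{equation}\label{eq:norm}
\Theta(x,y)=\big(1+|W(x)-W(y)|^2\big)^{1/2},\qquad \|U\|_y^2=\int_\OO|E(x)|^2e^{-2\Theta(x,y)}dx .
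\end{equation}
If $F_U(y)$ depends linearly on $U$, let $|F|_y=\sup\{|F_U(y)|\ |\ \|U\|_y\le1\}$. The next result is in the spirit of Berndtsson's positivity theorem for bundles of Bergman spaces \cite{Be09}.

\begin{prop}\label{prop:horm}
Let $\D_2$ be of Dirac type near $\overline\OO$. There is a constant $C$, independent of $W$ and $\xi$, such that for every smooth compactly supported map $F$ from $\OO$ to the bounded real-linear operators $\HH\to\C^l$,
\[
\int_\OO|F|_y^2\,|\xi(y)|^{10}dy\le C\int_\OO|\D_2F|_y^2\,|\xi(y)|^{10}dy .
\]
\end{prop}

\begin{proof}
We use H\"ormander's theorem \cite[Section 2.2]{Ho65} in the following form. Let $\Phi$ be smooth on the closure of a bounded pseudoconvex domain of $\C^2$, with Levi form bounded below by $\tau>0$. Then every $\db$-closed form $G$ of type $(0,1)$ or $(0,2)$ in $L^2(e^{-\Phi})$ is of the form $\db H$, with $\tau\|H\|^2\le\|G\|^2$. Splitting a $(0,1)$-form $G$ along $\ker\db$ and its orthogonal complement, one obtains
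\begin{equation}\label{eq:basic}
\tau\|G\|^2\le\|\db^*G\|^2+\|\db G\|^2\qquad\hbox{on }\operatorname{Dom}\db^*\cap\operatorname{Dom}\db .
\end{equation}

Adjoin to $\D_1$ and $\D_2$ their conjugate equations, and complexify $\HH$ and $F$. Both operators become complex-linear, with diagonal principal parts whose entries are $\db$ or $\p$. Let $\D_3$ be minus the transpose of $\D_2$. On matrix-valued functions in $\OO\times\OO$, let $\D_1$ act on the variable $x$ and on the row index, and $\D_3$ on $y$ and on the column index. They commute, so
\[
H\mapsto(\D_1H,\D_3H),\qquad (G_1,G_2)\mapsto\D_1G_2-\D_3G_1
\]
is a complex. It is a bounded perturbation of a direct sum of Dolbeault complexes, with holomorphic coordinates $(x,y)$, $(x,\bar y)$, $(\bar x,y)$ or $(\bar x,\bar y)$.

For each of these four structures, $\OO\times\OO$ is pseudoconvex, $\log|\xi(y)|$ is pluriharmonic, and $\Theta$ is plurisubharmonic, being a convex function of pluriharmonic functions. So \eqref{eq:basic} holds with
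\[
\Phi=2\Theta+10\log|\xi(y)|+\tau(|x|^2+|y|^2).
\]
Fix $\tau$ large, in terms of the zero order coefficients only. The perturbation is then absorbed, and the perturbed complex satisfies \eqref{eq:basic} with $\tau$ replaced by $1$. By the Hahn-Banach theorem, every closed pair $(G_1,G_2)$ is exact, with the corresponding norm bound.

Apply this to $(0,G)$, where the columns of $G(\cdot,y)$ lie in $\HH$. We obtain $H$, whose columns $H(\cdot,y)$ lie in $\HH$ for almost every $y$, such that $\D_3H=G$ and
\[
\int\|H(\cdot,y)\|_y^2|\xi(y)|^{-10}dy\le C\int\|G(\cdot,y)\|_y^2|\xi(y)|^{-10}dy .
\]
Since $F$ has compact support, $\int\langle F,G\rangle dy=-\int\langle\D_2F,H\rangle dy$. We conclude by taking as $G(\cdot,y)$ the Riesz representative of $|\xi(y)|^{10}F(y)$ for the norm $\|\cdot\|_y$.
\end{proof}

\section{The correctors}\label{sec:corr}

In this section and in the next one we assume that the hypotheses of Theorem \ref{theo:main} hold, that $\Lambda'=\Lambda$ and, by contradiction, that $\delta=\K'-\K\not\equiv0$. Extend $\K$ to an isotropic plate in $\R^2$, keeping $b,s$ constant in case ii), and extend $\delta$ by zero. Let $V$ be the unbounded component of $\R^2\setminus\supp\delta$, and let $K=\R^2\setminus V$.

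The set $\p K\subset\supp\delta$ separates the plane, so it is not totally disconnected \cite[Chapter IV]{HW41}. Choose a point of $\p K$, outside $Z$ in case iii). Take a point of $V$ very close to it, and let $x_0$ be a nearest point of $K$ to the latter. If $x_*$ is the midpoint of these last two points, then $x_0$ is the only point of $K$ nearest to $x_*$. Thus $x_0\in\supp\delta$, $x_0\notin Z$ in case iii), and
\[
\zeta(x)=\frac{x_0-x_*}{x-x_*}\quad\hbox{satisfies}\quad |\zeta|<1\ \hbox{on }K\setminus\{x_0\},\quad \zeta(x_0)=1 .
\]
Remove from a large disk a thin neighborhood of an arc in $V$ joining $x_*$ to the boundary circle. This gives a bounded simply connected domain $\OO\supset K$ with $x_*\notin\overline\OO$. The space $\HH$ refers to this domain.

\begin{lem}\label{lem:corr}
For every $U\in\HH$ there is a smooth displacement $\psi=(\tilde\varphi,\tilde w)$, supported in $K$, such that
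\begin{equation}\label{eq:corr}
L'\psi=-\E^*(\delta\E U).
\end{equation}
Let $\sigma=\delta\E(U+\psi)$, and let $\tilde m,\tilde T,\tilde q$ be the components of $\Sigma=\K\E\psi+\sigma$. There are a real function $\omega$ and a complex function $\chi$, supported in $K$, such that
\begin{equation}\label{eq:stress}
i\p\omega=\tilde q,\qquad \db\chi=\tilde m-i\omega,\qquad \p\chi=-\tilde T .
\end{equation}
The map $U\mapsto\Psi_U=(\psi,\omega,\chi)$ is linear, is bounded into every $C^j$, and vanishes on rigid displacements.
\end{lem}

\begin{proof}
Let $\mathcal G,\mathcal G'$ be the Dirichlet solution operators of $L,L'$ in a disk $B$ containing $\overline\Omega\cup\overline\OO$. They exist by Korn's inequality and are symmetric. Suppose that $F$ is supported in a thin annulus along $\p B$. Since $\Lambda'=\Lambda$, we have $\mathcal G'F=\mathcal GF$ outside $\Omega$. The difference solves the homogeneous isotropic system in the connected set $V\cap B$, so it vanishes there. By symmetry, for every $F\in C_0^\infty(V\cap B)$ the function $(\mathcal G'-\mathcal G)F$ vanishes in the annulus, and therefore in $V\cap B$.

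Take $F=L(\vartheta U)$, where $\vartheta\in C_0^\infty(\OO)$ equals $1$ near $K$. Then $\psi=(\mathcal G'-\mathcal G)F$ is supported in $K$ and solves \eqref{eq:corr}. Since $\E^*\Sigma=0$ in $\R^2$, equations \eqref{eq:equil} are the integrability conditions for \eqref{eq:stress}, first for $\omega$ and then for $\chi$. We normalize these functions to vanish in $V$. The last statement follows from \eqref{eq:corr} and elliptic regularity.
\end{proof}

\subsection{Negligible functions}

For $n\in\mathbb N$ define $\xi=a_n\zeta^n$, where $a_n>0$ is chosen so that
\begin{equation}\label{eq:barrier}
\max|\xi|^{10}|\delta|=1 .
\end{equation}
Since $x_0\in\supp\delta$, we have $\frac1n\log a_n\to0$. Put
\[
t=\tfrac1n\log|\xi|=\log|\zeta|+o(1),\qquad \Xi=\max\{1,|\xi|\},\qquad \varepsilon=n^{-1/2}.
\]
The sets $K\cap\{t\ge-2\varepsilon\}$ shrink to $x_0$. We write $X\lesssim Y$ if $X\le n^CY$ for all large $n$, with $C$ independent of $n$ and of the points and solutions involved.

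Let $F$ be a fixed smooth function, and let $B$ be a disk of small radius $\rho$ at distance at most $C\rho$ from $y$. Taylor's formula and the equivalence of norms on polynomials give, for all $j$ and $l$,
\begin{equation}\label{eq:taylor}
|\nabla^jF(y)|\le C_{j,l}\big(\rho^{-j-1}\|F\|_{L^2(B)}+\rho^l\big).
\end{equation}
Where $|\xi(y)|\ge1$, take $B=B_\rho(y)$ with $\rho=n^{-1}|\xi(y)|^{-(a-a')/(j+1)}$. Since $F$ has bounded derivatives, we obtain, for $0<a'<a$ and concentric disks around $x_0$,
\begin{equation}\label{eq:interp}
\||\xi|^aF\|_{L^2(B_{2R}(x_0))}\lesssim1\quad\Longrightarrow\quad |\xi|^{a'}|\nabla^jF|\lesssim1\ \hbox{ in }B_R(x_0).
\end{equation}
We also have $|\delta|\le e^{-10\sqrt n}$ where $t\ge\varepsilon$, so \eqref{eq:taylor} may be applied to $\delta$ with $\rho$ comparable to $\varepsilon$. Altogether, for all $j$ and $l$,
\begin{equation}\label{eq:delta}
|\nabla^j\delta|\lesssim\Xi^{-9}\ \hbox{ in }K,\qquad |\nabla^j\delta|\le C_{j,l}\,n^{-l}\ \hbox{ where }t\ge-2\varepsilon .
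\end{equation}

\begin{definition}
A function $F$, smooth near $x_0$ and independent of $n$, is \textit{negligible} if $|\xi|^a|F|\lesssim1$ in a fixed neighborhood of $x_0$ for some $a>10$. We write $F\equiv G$ when $F-G$ is negligible.
\end{definition}

Negligible functions form a module over the smooth functions. By \eqref{eq:interp}, it is closed under differentiation.

\begin{lem}\label{lem:not}
The function $\delta$ is not negligible.
\end{lem}

\begin{proof}
Let $x_n$ attain the maximum in \eqref{eq:barrier}. Since $\delta$ is bounded, $t(x_n)\ge-C/n$. Hence $x_n\to x_0$ and, by \eqref{eq:delta}, $\delta(x_n)$ tends to zero faster than any power of $1/n$. For $a>10$, the quantity $|\xi(x_n)|^a|\delta(x_n)|=|\delta(x_n)|^{1-a/10}$ thus grows faster than any power of $n$.
\end{proof}

\begin{lem}\label{lem:close}
Let $Y=(Y_1,Y_2)$ be a pair of vector-valued functions, smooth near $x_0$, independent of $n$ and vanishing in $V$. If
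\[
\db Y_1\equiv O(Y),\qquad \db Y_2\equiv O(Y,\p Y_1),
\]
then $Y$ is negligible.
\end{lem}

\begin{proof}
Let $a\in(10,11)$ be an admissible exponent for the negligible terms, let $10<a'<a$, and set $\phi=n(a't+\tau t^2)$. Given $\tau\ge1$, choose a disk $B$ centered at $x_0$ in which $\tau|t|\le a-a'$ for large $n$. In $B$ we have $\Delta\phi\ge cn\tau$ and $|\nabla\phi|\le Cn$, with $c,C$ independent of $\tau$. Moreover $|\xi|^{a'}\le e^\phi\le\Xi^a$.

Let $\vartheta\in C_0^\infty(B)$ equal $1$ near $x_0$, and write $\|\cdot\|$ for the norm of $L^2(e^{2\phi})$. For large $n$ we have $\Xi=1$ on $K\cap\supp\nabla\vartheta$. So the commutators with $\vartheta$ and the negligible terms have norm at most $n^{C'}$. With $R=\|\vartheta Y\|+n^{C'}$, the estimates \eqref{eq:carl} give, for $n\ge\tau$,
\[
\|\vartheta Y_1\|\le\frac{CR}{\sqrt{n\tau}},\qquad \|\p(\vartheta Y_1)\|\le C\sqrt{\frac n\tau}\,R,\qquad \|\vartheta Y_2\|\le\frac{CR}{\tau}.
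\]
Choosing $\tau$ large we get $\||\xi|^{a'}\vartheta Y\|_{L^2}\lesssim1$, and \eqref{eq:interp} concludes the proof.
\end{proof}

\subsection{The correctors are almost local}

We use the norms \eqref{eq:norm} with $W(x)=(\xi(x),x\xi(x))$. The identity $(x-y)\xi(y)=x(\xi(y)-\xi(x))+x\xi(x)-y\xi(y)$ shows that
\begin{equation}\label{eq:sep}
\Theta(x,y)\ge c\,|\xi(y)|\,|x-y| .
\end{equation}

\begin{prop}\label{prop:key}
For $U\in\HH$ and $y\in K$ with $|\xi(y)|\ge1$,
\[
|\Psi_U(y)|+|\nabla\psi(y)|\lesssim|\xi(y)|^{-3}\|U\|_y .
\]
\end{prop}

\begin{proof}
Set $\tilde f=\tilde m+2\p(b\tilde\varphi)$ and $F=(\overline{\tilde\varphi},\tilde f,\tilde q,\tilde w,\omega,\chi)$. The pair $\Sigma$ satisfies \eqref{eq:equil} and differs from $\K\E\psi$ by $\sigma$. Hence the computation of Lemma \ref{lem:dirac} gives $\D_1(\overline{\tilde\varphi},\tilde f,\tilde q)=O(\sigma,\nabla\sigma)$, and $\tilde m=O(F,\sigma)$. Moreover $2\db\tilde w=2\overline{\tilde q}/s-\tilde\varphi+O(\sigma)$, and \eqref{eq:stress} expresses $\db\omega$ and $\db\chi$. Thus
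\begin{equation}\label{eq:D2}
\D_2F=O(\sigma,\nabla\sigma)
\end{equation}
for a fixed operator $\D_2$ of Dirac type. Define the finite quantity
\[
I=\Big(\int_{K\cap\{t\ge-\varepsilon\}}|\xi|^{10}|F|_y^2\,dy\Big)^{1/2}.
\]

\textit{First step.} (The region $t\ge0$)

For $y\in K$ let $\rho=1/(n\Xi(y))$. In $B_{3\rho}(y)$ the function $\Xi$ is comparable to $\Xi(y)$, and $|W-W(y)|\le C$. Therefore $\Theta(\cdot,y)$ is bounded in this disk, and the norms $\|\cdot\|_{y'}$, $y'\in B_{3\rho}(y)$, are uniformly equivalent. Interior estimates for $\D_1$ give $|\nabla^j\E U|\le C\rho^{-j-2}\|U\|_y$ in $B_{2\rho}(y)$. By \eqref{eq:delta},
\begin{equation}\label{eq:source}
|\nabla^j(\delta\E U)|\lesssim\Xi(y)^{j-7}\|U\|_y\qquad\hbox{in }B_{2\rho}(y).
\end{equation}
The rescaled Schauder estimates for \eqref{eq:corr} read
\[
\rho^j|\nabla^j\psi(y)|\le C\rho^{-1}\|\psi\|_{L^2(B_\rho(y))}+C\sum_{l\le j+1}\rho^{l+1}\sup_{B_\rho(y)}|\nabla^l(\delta\E U)| .
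\]
If $t(y)\ge0$, then $t\ge-\varepsilon$ in $B_\rho(y)$, and so
\begin{equation}\label{eq:near}
|\nabla^j\psi|_y\lesssim\Xi(y)^{j-4}(1+I).
\end{equation}

\textit{Second step.} (The region $t\le0$)

Where $t\le1/n$ we have $|W|\le C$, so the corresponding norms $\|\cdot\|_y$ are uniformly equivalent. Fix $U$ with norm at most $1$ in one of them. Let $\vartheta_1$ be a cut-off function of $nt$, equal to $1$ for $t\le0$ and to $0$ for $t\ge1/n$. By \eqref{eq:source} and \eqref{eq:near}, each derivative of
\[
L'(\vartheta_1\psi)=-\vartheta_1\E^*(\delta\E U)+[L',\vartheta_1]\psi
\]
is $\lesssim1+I$. By coercivity and regularity for the Dirichlet problem for $L'$ in a fixed disk, the same holds for each derivative of $\vartheta_1\psi$. This bounds $\Sigma$ in $\{t\le0\}$. We then bound $\omega$ and $\chi$ by integrating \eqref{eq:stress} from infinity along the rays issuing from $x_*$, on which $t$ decreases outwards. We obtain
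\begin{equation}\label{eq:far}
|\nabla^j\psi|_y+|F|_y\lesssim1+I\qquad\hbox{if }t(y)\le0 .
\end{equation}

\textit{Third step.} (Absorption)

By \eqref{eq:D2}--\eqref{eq:far},
\begin{equation}\label{eq:rhs}
|\xi|^5|\D_2F|_y\lesssim1+\Xi^3(|\delta|+|\nabla\delta|)(1+I).
\end{equation}
By \eqref{eq:delta}, $\Xi^3(|\delta|+|\nabla\delta|)\lesssim(|\delta|+|\nabla\delta|)^{2/3}$, which is smaller than any power of $1/n$ where $t\ge-2\varepsilon$. Let $\vartheta_2$ be a cut-off function of $t/\varepsilon$, equal to $1$ for $t\ge-\varepsilon$ and to $0$ for $t\le-2\varepsilon$. By \eqref{eq:far},
\[
|\xi|^5|\nabla\vartheta_2|\,|F|_y\lesssim e^{-5\sqrt n}(1+I).
\]
Proposition \ref{prop:horm}, applied to $\vartheta_2F$, now gives $I\le n^C+\frac12I$ for large $n$. Hence $I\lesssim1$.

The bound for $\nabla\psi$ follows from \eqref{eq:near}. The bound for $\Psi_U$ follows from \eqref{eq:rhs} and from the interior estimate
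\[
|F_U(y)|\le C\rho^{-1}\|F_U\|_{L^2(B_\rho(y))}+C\rho\sup_{B_\rho(y)}|\D_2F_U|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

We keep the setting of Section \ref{sec:corr}. We shall prove that $\delta$ is negligible, contradicting Lemma \ref{lem:not}.

The quantity $\mathcal B=\delta\E U\cdot\E U$ is the sum of a quadratic form in $(m,T,\bar T)$ and of a quadratic form in $(q,\bar q)$. Its coefficients determine $\delta$ linearly. We let $\p$ and $\db$ act on quadratic forms in the variables as total derivatives, according to \eqref{eq:table}. For such forms, $\equiv$ refers to the coefficients. A form is \textit{admissible} if its coefficients are smooth complex functions near $x_0$, independent of $n$ and vanishing in $V$.

\medskip
\textit{First step.} (An approximate conservation law)

We claim that there is an admissible form $\beta$ such that
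\begin{equation}\label{eq:law}
\re\db\beta\equiv\mathcal B .
\end{equation}
Let $U\in\HH$. By \eqref{eq:stress} and \eqref{eq:compat},
\[
\Sigma\cdot\E U=\tilde md+\re(\tilde T\bar D)+\frac4s\re(\tilde q\bar q)=\re\db\Big(\chi(d+ir)-\bar\chi D-\frac{4i}{s}\,\omega q\Big).
\]
Also, $\E\psi\cdot\K\E U=\divrg(M\tilde\varphi+\tilde wQ)$. Subtracting, we find
\begin{equation}\label{eq:green}
\mathcal B+\delta\E\psi\cdot\E U=\re\db\,\mathfrak b(\Psi_U,J_0U),
\end{equation}
where $\mathfrak b$ is a real-bilinear form with smooth complex coefficients. For fixed $U$ the norms $\|U\|_y$ are bounded. So, by \eqref{eq:barrier} and Proposition \ref{prop:key}, $|\xi|^{13}|\delta\E\psi|\lesssim1$, and $\delta\E\psi$ is negligible.

By Lemma \ref{lem:jets}, there is a finite dimensional subspace $\HH_0\subset\HH$ on which $U\mapsto J_8U(y)$ is an isomorphism for all $y$ near $x_0$. Hence, for $U\in\HH_0$,
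\[
\Psi_U=X\,J_7U+X'e_8,
\]
where $X,X'$ are smooth families of real-linear maps, independent of $n$ and vanishing in $V$.

Let $y\in K$ with $|\xi(y)|\ge1$, and let $U\in\HH_0$ satisfy $J_7U(y)=0$ and $|e_8(y)|\le1$. By \eqref{eq:struct}, all derivatives of $m,r,T,q$ of order at most $7$ vanish at $y$. Subtract from $U$ the rigid displacement with rotation $\varphi(y)$. This does not change $\Psi_U$, and now $|E(x)|\le C|x-y|^8$ in a fixed neighborhood of $x_0$, while $E$ is bounded in $L^2(\OO)$. By \eqref{eq:sep}, $\|U\|_y\le C|\xi(y)|^{-8}$. Proposition \ref{prop:key} then gives $|X'(y)|\lesssim|\xi(y)|^{-11}$, so $X'$ is negligible.

Set $\beta=\mathfrak b(XJ_7U,J_0U)$. By \eqref{eq:green}, the form $\re\db\beta-\mathcal B$ is negligible when evaluated on any $U\in\HH_0$. It involves only $J_8U$, which takes all values. This proves \eqref{eq:law}.

\medskip
\textit{Second step.} (Equations for the coefficients)

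We use the following lemma, proved in the Appendix.

\begin{lem}\label{lem:normal}
The admissible form in \eqref{eq:law} can be chosen as
\begin{align*}
\beta={}&\beta_{gg}g^2+\beta_{gT}gT+\beta_{TT}T^2+\beta_{gq}gq+\beta_{Tq}Tq+\beta_{qq}q^2\\
&+m(\beta_{mg}g+\beta_{mT}T+\beta_{mq}q)+r(\beta_{rT}T+\beta_{rq}q)\\
&+\beta_{mm}m^2+\beta_{mr}mr+\beta_{rr}r^2,
\end{align*}
with $\beta_{mg}$ real.
\end{lem}

We expand $\db\beta+\overline{\db\beta}$ by means of \eqref{eq:table}. None of the monomials in the left column below occurs in $\mathcal B$, so their coefficients are negligible:
\[
\begin{array}{ll}
(g\bar g)&\beta_{mg}\equiv O(\beta_{gg}),\\[1mm]
(T\bar g)&\beta_{mT}+ip\beta_{rT}\equiv O(\beta_{gg},\beta_{gT}),\\[1mm]
(q\bar g)&\beta_{mq}+ip\beta_{rq}\equiv O(\beta_{gg},\beta_{gq}),\\[1mm]
(r\bar g)&\beta_{mr}+2ip\beta_{rr}\equiv\bar\beta_{rT}-\frac{is}{4}\bar\beta_{gq},\\[2mm]
(gg)&\db\beta_{gg}\equiv O(\beta_{gg},\beta_{gT}),\\[1mm]
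(gT)&\db\beta_{gT}-2\beta_{TT}\equiv O(\beta_{gg},\beta_{gT}),\\[1mm]
(Tq)&\db\beta_{Tq}+2\beta_{TT}\equiv O(\beta_{gT},\beta_{gq},\beta_{Tq}),\\[1mm]
(gq)&\db\beta_{gq}\equiv O(\beta_{gg},\beta_{gT},\beta_{gq},\beta_{Tq}),\\[1mm]
(rT)&\db\beta_{rT}-\frac{is}{4}\beta_{Tq}\equiv-2i\bar\beta_{rr}\db v,\\[1mm]
(mq)&\db\beta_{mq}\equiv O(\beta_{gq},\beta_{mg},\beta_{mT},\beta_{mq},\beta_{rq},\beta_{mr}),\\[2mm]
(rr)&\re\db\beta_{rr}\equiv O(\beta_{rq}),\\[1mm]
(mr)&\re\db\beta_{mr}\equiv O(\beta_{mq},\beta_{rr}),\\[2mm]
(T\bar q)&\frac{\p v}{p}\beta_{gT}-\frac{\bar\theta}{2}\beta_{Tq}-iv\beta_{rT}\equiv-\frac{\db^2v}{2p}\bar\beta_{gq}-i\bar\beta_{rq}\db v,\\[2mm]
(rq)&\frac{is}{2}\beta_{qq}\equiv\db\beta_{rq}+O(\beta_{rT},\beta_{rq},\beta_{rr}),\\[1mm]
(m\bar g)&2\beta_{mm}\equiv-\p\beta_{mg}+O(\beta_{gg},\beta_{mg},\beta_{mT},\beta_{mr}).
\end{array}
\]
Set
\[
Y_0=(\beta_{gg},\ \beta_{gq},\ \beta_{rT},\ \beta_{mq},\ \beta_{gT}+\beta_{Tq}),\qquad Y_2=\beta_{rr}.
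\]
The first four relations express $\beta_{mg},\beta_{mT},\beta_{rq},\beta_{mr}$ in terms of $Y_0,Y_2,\beta_{gT}$. The next six, with $(gT)$ and $(Tq)$ added together, then give
\begin{equation}\label{eq:Y0}
\db Y_0\equiv O(Y_0,Y_2,\beta_{gT}).
\end{equation}
Relation $(rr)$ controls the real part of $\db\beta_{rr}$. Inserting $(r\bar g)$ in $(mr)$ controls $2p\im\db\beta_{rr}$. Hence
\begin{equation}\label{eq:Y2}
\db Y_2\equiv O(Y_0,Y_2,\p Y_0).
\end{equation}

\medskip
\textit{Third step.} (Closing the system)

\emph{Case i).} The monomial $T^2$ does not occur in $\mathcal B$, which gives $\db\beta_{TT}\equiv O(\beta_{gT})$. Together with $(gT)$, \eqref{eq:Y0} and \eqref{eq:Y2}, this allows us to apply Lemma \ref{lem:close} with $Y_1=(Y_0,\beta_{gT},\beta_{TT})$.

\emph{Case ii).} Here $v$ is constant and $\theta=0$. So $(T\bar q)$ gives $\beta_{rT}\equiv0$, and then $(rT)$ gives $\beta_{Tq}\equiv0$. Thus $\beta_{gT}\equiv O(Y_0)$, and Lemma \ref{lem:close} applies with $Y_1=Y_0$.

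\emph{Case iii).} By $(T\bar q)$ and $(q\bar g)$,
\[
\Big(\frac{\p v}{p}+\frac{\bar\theta}{2}\Big)\beta_{gT}\equiv O(Y_0),\qquad\hbox{where}\quad \frac{\p v}{p}+\frac{\bar\theta}{2}=\frac12\big(\p\log s-(1+\nu)\p\log b\big).
\]
This factor does not vanish at $x_0$, because $x_0\notin Z$. Again $\beta_{gT}\equiv O(Y_0)$, and Lemma \ref{lem:close} applies with $Y_1=Y_0$.

In every case $Y_0$, $Y_2$ and $\beta_{gT}$ are negligible. By the first four relations and by $(gT)$, $(rq)$ and $(m\bar g)$, all the coefficients of $\beta$ are negligible. By \eqref{eq:law}, so is $\mathcal B$, and hence $\delta$. This contradicts Lemma \ref{lem:not} and proves the theorem. \qed

\section{Appendix}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
Relation \eqref{eq:law} is preserved if we discard negligible terms of $\beta$, or subtract $i\p\eta$ with $\eta$ a real admissible form. The order of a monomial is the sum of the orders of its factors, so $\mathcal B$ has order at most $0$. The letter $\varkappa$ stands for $m$ or $r$. Suppose that $\beta$ has order at most $N$, with $N\ge0$. Its terms of order $N$ are of the types $\varkappa e_{N+1}$, $\varkappa\bar e_{N+1}$, $\bar e\bar e$, $e\bar e$ and $ee$. We treat them in this order, using \eqref{eq:struct}.

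The terms $\varkappa e_{N+1}$ are removed by taking $\eta=\eta_0+\bar\eta_0$, with $\eta_0$ of type $\varkappa e_N$. The monomials $\varkappa\bar e_{N+2}$ in $\re\db\beta$ come only from the terms $\varkappa\bar e_{N+1}$ of $\beta$. These are therefore negligible, and we discard them.

Represent a product of a $j$-th and an $l$-th derivative by $z_1^jz_2^l$, so that each remaining type is represented by a homogeneous matrix polynomial. The terms of order $N+1$ in $\re\db\beta$ are negligible. On the type $\bar e\bar e$, the operator $\db$ acts at top order as multiplication by $z_1+z_2$, which is injective. On the type $ee$ it does not raise the order. Hence the $\bar e\bar e$ part of order $N$ is negligible.

Let $P(z_1,z_2)$ represent the $e\bar e$ part of order $N$, with $z_1$ attached to $e$, and let $P^*$ represent its complex conjugate. Then $z_2P+z_1P^*\equiv0$. If $N=0$, this gives $P\equiv0$. If $N\ge1$, it gives $P\equiv iz_1P_0$ with $P_0=P_0^*$. So this part is the top order part of $i\p\eta$ for a real form $\eta$, and we remove it.

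Only the type $ee$ now remains in order $N$. The monomials $\varkappa\bar e_{N+1}$ do not occur in $\mathcal B$, and in $\re\db\beta$ they come only from the terms $\varkappa\bar e_N$ of $\beta$. We discard these as well.

Let $N\ge1$. Modulo multiples of $z_1+z_2$, every form of type $ee$ and order $N$ is uniquely written as $e_N^TYe_0$ with $Y^T=(-1)^NY$. We reduce the top part of $\beta$ to this form by taking $\eta=\eta_0+\bar\eta_0$, with $\eta_0$ of type $ee$ and order $N-1$. This creates no terms containing $\varkappa\bar e_N$. The $ee$ part of order $N$ in $2\re\db\beta$ is then
\[
e_N^T(\db Y+A^TY+YA)e_0,
\]
plus a multiple of $z_1+z_2$ coming from the $\bar e\bar e$ terms of order $N-1$. The matrix in parentheses has the same symmetry as $Y$, so it is negligible. By Lemma \ref{lem:close}, $Y\equiv0$. Thus we may lower the order of $\beta$ to $N-1$.

By descending induction we reach $N=0$. After the reductions above, $\beta$ then contains only the types $e_0e_0$, $\varkappa e_0$ and $\varkappa\varkappa$. Finally, modulo monomials not containing $g$,
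\[
i\p(m^2)=2img,\qquad i\p(mr)=irg+p\,mg,\qquad i\p(r^2)=2p\,rg .
\]
Taking for $\eta$ a real combination of $m^2$, $mr$ and $r^2$, we remove the term $rg$ and make the coefficient of $mg$ real.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
By case i) of Theorem \ref{theo:main}, it suffices to show that $\delta$ vanishes to infinite order on $\p\Omega$. We follow the usual method of oscillating data \cite{KV84}, \cite{NU95}. In this proof displacements are complexified, and vectors are not identified with complex numbers.

Let $x_1$ be the arclength on $\p\Omega$ and $x_2$ the distance from $\p\Omega$. Assume that $|\delta|\le Cx_2^j$ for some $j\ge0$. Let $U,U'$ be the solutions for the two plates with the common trace $\vartheta(x_1)e^{i\tau x_1}F_0$. Here $\vartheta$ is a real cut-off function, and $F_0$ is constant in the tangent-normal frame. Since $\Lambda'=\Lambda$,
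\[
\int_\Omega\delta\E U'\cdot\overline{\E U}=0 .
\]
As $\tau\to\infty$, both solutions have boundary layer expansions with exponentially decaying profiles. The leading profiles $(\varphi_0,w_0)$ and $(\varphi_0',w_0')$ are the decaying half-plane solutions, with trace $e^{ix_1}F_0$, of the frozen principal parts. These are a Lam\'e system for $\varphi_0$ and the Laplace equation for $w_0$. Multiply the identity by $\tau^{j-1}$, let $\tau\to\infty$, and vary $\vartheta$. At every boundary point we obtain
\[
\int_0^\infty x_2^j\Big(k_j\divrg\varphi_0'\,\overline{\divrg\varphi_0}+2b_j(\widehat\nabla\varphi_0')^\circ\cdot\overline{(\widehat\nabla\varphi_0)^\circ}+s_j\nabla w_0'\cdot\overline{\nabla w_0}\Big)dx_2=0 .
\]
Here $\circ$ denotes the trace-free part, and $k_j,b_j,s_j$ are the $j$-th normal derivatives of $k'-k$, $b'-b$, $s'-s$ at that point.

The profiles $(0,e^{ix_1-x_2})$ and $(\nabla e^{ix_1-x_2},0)$ solve both frozen systems. They give $s_j=0$ and $b_j=0$. Now take a trace for $\varphi_0$ which is not proportional to that of $\nabla e^{ix_1-x_2}$. The functions $\divrg\varphi_0$ and $\divrg\varphi_0'$ are harmonic, hence multiples of $e^{ix_1-x_2}$. They are not zero, because a decaying divergence free solution is the gradient of a harmonic function. So $k_j=0$, and we conclude by induction on $j$.

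Finally, \eqref{eq:lame} gives $h^2=12b/s$, $\mu=s/h$ and $\lambda=2\nu\mu/(1-2\nu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arc}]
Let $F$ be supported in $\Gamma$. The difference of the two solutions with trace $F$ solves the isotropic system in a connected collar of $\p\Omega$, and has zero Cauchy data on $\Gamma$. Extending it by zero across $\Gamma$ and using unique continuation, we see that it vanishes in the collar. Hence $\Lambda'F=\Lambda F$ on the whole of $\p\Omega$. By symmetry of the two maps, $\Lambda'F=\Lambda F$ on $\Gamma$ for every smooth $F$. Repeating the argument gives $\Lambda'=\Lambda$, and Theorem \ref{theo:main} applies.
\end{proof}

\end{document}
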